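\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\pr{\mathsf P}\def\ep{\mathsf E}\def\Var{\mathsf{Var}}\def\Q{\mathsf Q}
\def\av{\operatorname{av}}\def\bo{\bar\omega}\def\weak{\rightharpoonup}

\begin{document}
\title{The Power of Response-Adaptive Designs -- Second-Order Theory and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Urn models and other response-adaptive designs are ranked by the variance of their allocation, in the belief that a smaller variance gives a more powerful test. The calculation behind this belief treats the allocation as independent of the test statistic. We derive the actual second-order size and power for exponential family responses. The expansions are averaged over the critical value and the nuisance parameter. They apply to any design whose imbalance, divided by $\sqrt n$, has a limit law and bounded fourth moments under the null hypothesis. For two treatments we obtain an explicit formula for the number of patients lost against equal allocation, and no other test can recover this loss. Variance in excess of the Cram\'er--Rao bound costs patients one for one, so efficient designs are the most powerful for their target. The rest of the classical calculation is incorrect, sometimes even in sign: at equal size, adaptive Neyman allocation is less powerful than equal allocation. For three or more treatments a design can gain or lose order $\sqrt n$ patients, by an amount that does not involve its excess variance.
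\end{abstract}

\section{Introduction}

1.1. {\em Variability and power.} A response-adaptive design uses the outcomes observed so far to place more patients on the better treatment. Its main cost is a possible loss of power. Hu and Rosenberger (2003) expanded the noncentrality parameter of the usual test around the target allocation. They concluded that, for a given target, power decreases with the variance of the allocation. Hu, Rosenberger and Zhang (2006) then found a Cram\'er--Rao lower bound for this variance, and designs that attain it are called efficient.

Much of the later theory has pursued this bound. The drop-the-loser (DL) rule of Ivanova (2003) attains it, whereas the randomized play-the-winner (RPW) rule of Wei and Durham (1978) does not. Zhang, Hu, Cheung and Chan (2011) introduced the immigrated urn (IMU) models and recommended them because their low variability should give more powerful inference. The doubly adaptive biased coin design (DBCD) of Hu and Zhang (2004) approaches the bound. The efficient randomized-adaptive design (ERADE) of Hu, Zhang and He (2009) attains it, as do the multi-treatment designs of Zhang (2026).

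The link between variance and power has three weaknesses. (i) Averaging a noncentrality parameter over the allocation ignores the dependence between the allocation and the test statistic. For an efficient design one is asymptotically a function of the other. (ii) The design also changes the type I error, by a term of the same order. (iii) Some of the resulting predictions conflict with the evidence. Azriel, Mandel and Rinott (2012) showed that Neyman allocation is not optimal in the Bahadur sense and that equal allocation is optimal in the Pitman sense. Pin, Villar and Rosenberger (2025) found by simulation that optimal targets inflate the size of the Wald test. Baas et al.\ (2025) computed that an unconditional exact test generally loses power when equal allocation is replaced by adaptive Neyman allocation.

First-order theory cannot resolve these matters, since all the designs above have the same limiting local power. The closest higher-order results are the very weak expansions of Woodroofe (1989) and Woodroofe and Coad (1997). They describe pivotal quantities after averaging over a smooth prior on the whole parameter space, which gives no mass to the null hypothesis. Mykland (1993) obtained one-term expansions for martingales against smooth test functions, with corrections expressed as conditional expectations given the normal limit. We borrow the averaging from the former and this form of correction from the latter.

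\medskip
1.2. {\em Objectives and organization of the paper.} We determine how many patients a design costs, in the sense of the deficiency of Hodges and Lehmann (1970). An effect of order $1/n$ would normally require an Edgeworth expansion of the allocation process. We avoid this by using the fact that a likelihood integrates to one under every design, even at complex parameter values. Combined with Laplace's method, this version of Wald's identity gives the characteristic function of the test statistic from the first-order limit law of the allocation alone.

The contributions are the following.
\begin{enumerate}
\item[(a)] For two treatments we give the $1/n$ terms in the size and power of the Wald, likelihood ratio and score tests. We prove that the size-corrected loss is the same for the most powerful test. No smoothness or Markov property of the design is assumed.
\item[(b)] We prove that, among designs with the same expected allocation, the loss differs only by a conditional variance of the imbalance. This justifies the Cram\'er--Rao criterion. We also show that comparisons between targets require a different formula from the one in use.
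\item[(c)] For three or more treatments we find the leading effect of the design on power, which is of order $n^{-1/2}$.
\end{enumerate}
Section 2 states the results. Section 3 applies them to IMU models and other standard designs, and Section 4 concludes. The main proofs are in the appendix.

\section{Second-order size and power}

2.1. {\em The framework.} There are $n$ patients and $K$ treatments. Responses on treatment $k$ are independent with density $\exp\{\eta_kx-b(\eta_k)\}$, from a nondegenerate exponential family with an open parameter interval. Write $\mu$ for the mean, $V(\mu)$ for the variance and $\gamma=V'(\mu)/\sqrt{V(\mu)}$ for the skewness. We index the family by the variance-stabilizing parameter $\omega$, defined by $d\mu/d\omega=\sqrt V$. For binary responses with success probability $p=1-q$,
$$\omega=2\arcsin\sqrt p,\qquad \gamma=(q-p)/\sqrt{pq}.$$

A {\em design} is any rule that assigns each patient using the earlier assignments, the earlier responses and external randomization. It may depend on $n$. Let $N_k$ be the final number of patients on treatment $k$ and $\hat\omega_k$ the maximum likelihood estimate. Statistics may be defined arbitrarily when an estimate does not exist. The {\em balanced design} fixes the $N_k$ in advance with $|N_k-n/K|\le1$, and its quantities carry a superscript $0$.

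\medskip
2.2. {\em Notation and assumptions.} Put $\av(x)=K^{-1}\sum_kx_k$, and take products and powers of vectors coordinatewise. Give $\mathcal H=\{x\in\mathbb R^K:\av(x)=0\}$ the inner product $\langle x,y\rangle=\av(xy)$ and the norm $|\cdot|$. With $\bo=\av(\hat\omega)$, define $X_n,Z_n\in\mathcal H$ by
$$X_{n,k}=\sqrt n\,(KN_k/n-1),\qquad Z_{n,k}=\sqrt n\,(\hat\omega_k-\bo).$$
For $h\in\mathcal H$, let $\pr_{\omega,h}$ be the law of the trial when treatment $k$ has parameter $\omega+h_k/\sqrt n$. When $K=2$ we identify $(x,-x)$ with $x$. Then $X_n=(N_1-N_2)/\sqrt n$, and $Z_n$ is the standardized treatment difference.

Our only assumption concerns the null hypothesis. Let $J$ be a compact parameter interval.

\begin{assumption}\label{A}
(i) $\sup_n\sup_{\omega\in J}\ep_{\omega,0}|X_n|^4<\infty$.
(ii) For almost every $\omega\in J$, $(X_n,Z_n)$ converges in distribution under $\pr_{\omega,0}$ to a pair $(X,Z)$.
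\end{assumption}

By Anscombe's theorem $Z$ is standard normal on $\mathcal H$. The pair $(X,Z)$ need not be normal. We write $\ep_\omega$ for expectation under its law, and for $K=2$ we put
$$m_j(c,\omega)=\ep_\omega[X^j\mid Z=c],\qquad j=1,2.$$

For a statistic $T_n$ let $\beta_n(c,\omega,h)=\pr_{\omega,h}(T_n>c)$. We write $u_n\weak u$ if
$$\iint u_n(c,\omega)f(c)\pi(\omega)\,dc\,d\omega\to\iint u(c,\omega)f(c)\pi(\omega)\,dc\,d\omega$$
for every smooth compactly supported $f$ and every smooth probability density $\pi$ supported in the interior of $J$. Derivatives of the $m_j$ are understood in the sense of distributions. The weights may be concentrated near any point, so they determine $u$. Some averaging is natural at this accuracy: for binary responses $\beta_n^0$ has jumps in $c$ of order $1/n$ or larger. Finally, $\varphi$ and $\Phi$ are the standard normal density and distribution function.

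\medskip
2.3. {\em Main asymptotic results.} We begin with two treatments.

\begin{theorem}\label{T1}
Let $K=2$ and let Assumption \ref{A} hold. Let $T_n$ be the Wald statistic, the signed root likelihood ratio statistic or the score statistic for equality of the means. Put $\tau=-1$, $1/3$ or $1$, respectively. Then for every real $h$,
\begin{equation}\label{main}
n(\beta_n-\beta_n^0)\weak\varphi(c-h)\Big\{s(c,\omega)-\frac h2\,d(c,\omega,h)\Big\},
\end{equation}
where
\begin{align}
d&=m_2+\frac\gamma3\big\{(2c-h)m_1+\partial_cm_1\big\},\label{d}\\
s&=\frac12\partial_cm_2-\partial_\omega m_1+\frac\gamma6\Big\{\big(2+(1-3\tau)c^2\big)m_1+c\,\partial_cm_1+\partial_c^2m_1\Big\}.\label{s}
\end{align}
\end{theorem}

The term $s$ does not depend on $h$. It acts like a shift of the critical value by $-s/n$, and it changes the size by $\varphi(c)s/n$. The term $d$ is what remains at equal size. To first order the power is $\Phi(h-c)$, and for a fixed treatment difference $h$ is proportional to $\sqrt n$. Removing $d$ patients therefore lowers the power by $\varphi(c-h)hd/(2n)$. So $d$ is {\em the number of patients lost}. It is the same for the three tests. The next theorem shows that it is also the loss for the best test.

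Put $\bar\pr_h=\int\pr_{\omega,h}\,\pi(\omega)\,d\omega$ and $\Lambda_c=e^{hc-h^2/2}$. The ratio $\Lambda_c$ is the slope of limiting power against limiting size at the critical value $c$. Define the Neyman--Pearson value
$$R_n(c)=\sup_\psi\{\bar\ep_h\psi-\Lambda_c\bar\ep_0\psi\},$$
where $\psi$ ranges over all randomized tests based on the whole trial.

\begin{theorem}\label{T2}
Let $K=2$ and $h>0$, and let Assumption \ref{A} hold. For all $f$ and $\pi$ as above,
$$n\int\{R_n(c)-R_n^0(c)\}f(c)\,dc\to-\frac h2\iint\varphi(c-h)\,d(c,\omega,h)f(c)\pi(\omega)\,dc\,d\omega .$$
Each test $\{T_n>c\}$ of Theorem \ref{T1} attains $R_n(c)$ up to a term whose integral against $f$ is $o(1/n)$.
\end{theorem}

We can now state the exact price of variability.

\begin{corollary}\label{C1}
Let two designs for $K=2$ satisfy Assumption \ref{A}, with limits $(X,Z)$ and $(\tilde X,Z)$. Suppose that, for almost every $\omega$, the expected imbalance $\ep_{\omega,h}X_n$ has the same limit under both designs for all $h$. Then
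$$d-\tilde d=\Var_\omega(X\mid Z=c)-\Var_\omega(\tilde X\mid Z=c).$$
\end{corollary}
{\bf Proof.} The likelihood ratio $d\pr_{\omega,h}/d\pr_{\omega,0}$ equals $\exp\{hZ_n-h^2/2+o_P(1)\}$ and is bounded in $L^4$. Hence $\ep_{\omega,h}X_n\to\int m_1(c,\omega)\varphi(c-h)\,dc$. The normal location family is complete, so the two designs have the same $m_1$. Now apply (\ref{d}). $\Box$

\medskip
Call a design {\em regular} if it satisfies Assumption \ref{A} with
\begin{equation}\label{reg}
X=a(\omega)Z+\sigma(\omega)\varepsilon,
\end{equation}
where $a$ is continuously differentiable and $\varepsilon$ is standard normal on $\mathcal H$ and independent of $Z$. We call $a$ the {\em slope} and $\sigma^2$ the {\em excess variance}. The standard designs that target proportions $\rho_k\propto r(\omega_k)$ are regular with $a=r'/r$; see Section 3. For $K=2$ the asymptotic variance of $X_n$ is $a^2+\sigma^2$, and $a^2$ is the lower bound of Hu, Rosenberger and Zhang (2006). Thus efficiency at the null hypothesis means $\sigma=0$.

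\begin{corollary}\label{C2}
For a regular design with $K=2$,
\begin{align}
d&=\sigma^2+a^2c^2+\frac{\gamma a}3\{1+c(2c-h)\},\label{dreg}\\
s&=c\Big\{a^2-a'+\frac{\gamma a}2+\frac{1-3\tau}6\gamma ac^2\Big\}.\label{sreg}
\end{align}
The rejection probability $\beta_n^*$ of the corrected test $\{T_n>c+s(c,\bo)/n\}$ satisfies
$$n(\beta^*_n-\beta_n^0)\weak-\tfrac12h\,\varphi(c-h)\,d .$$
In particular, its size agrees with that of the balanced design to this order. Among regular designs with a given slope, the efficient ones are exactly those of greatest corrected power, for every $c$ and every $h>0$.
\end{corollary}
{\bf Proof.} Substitute $m_1=ac$ and $m_2=a^2c^2+\sigma^2$ in (\ref{d}) and (\ref{s}). For $\bo\in J$, the correction changes $\int f(c)I\{T_n>c\}\,dc$ by $-f(T_n)s(T_n,\bo)/n+O(n^{-2})$. Under $\bar\pr_h$ the statistic $T_n$ is asymptotically $N(h,1)$ and independent of $\bo$. The change therefore cancels $s$ in (\ref{main}). $\Box$

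\begin{remark}\rm
The noncentrality parameter of the Wald test is $h^2\{1-(X_n^2-\gamma hX_n)/n\}$, up to terms that are of smaller order or free of the design. Averaging it, as in Hu and Rosenberger (2003), predicts a loss of
\begin{equation}\label{HR}
\sigma^2+a^2(1+h^2)-\gamma ah^2
\end{equation}
patients. This agrees with (\ref{dreg}) in the term $\sigma^2$, which is the familiar loss of Burman (1996) for designs that ignore the responses. The other terms differ. The power is decided by trials that end near the critical value, so the imbalance has to be evaluated there, and the size has to be corrected.
\end{remark}

With more treatments the effect of the design is larger. Let $\chi_m(\cdot\,;\lambda)$ be the chi-square density with $m$ degrees of freedom and noncentrality $\lambda$.

\begin{theorem}\label{T3}
Let $K\ge3$, and let Assumption \ref{A} hold with $\ep_\omega[X\mid Z]=a(\omega)Z$. Let $T_n$ be the likelihood ratio statistic for homogeneity, in its chi-square form. Then for every $h\in\mathcal H$,
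$$\sqrt n\,(\beta_n-\beta_n^0)\weak a(\omega)\,\av(h^3)\,\chi_{K+3}(c;|h|^2).$$
\end{theorem}

The size is unchanged at this order. The derivative of the limiting power in $\lambda=|h|^2$ is $\chi_{K+1}(c;\lambda)$. To leading order the design therefore {\em gains}
\begin{equation}\label{gain}
\sqrt n\;a\,\frac{\av(h^3)}{\av(h^2)}\,\frac{\chi_{K+3}(c;|h|^2)}{\chi_{K+1}(c;|h|^2)}
\end{equation}
patients, whatever its excess variance.

\section{Examples and Applications}

We first verify the assumptions for the common designs with binary responses. Here $J$ corresponds to a compact interval of $p$ in $(0,1)$, and a design estimates a success probability by $\hat p=(\text{successes}+1)/(\text{patients}+2)$.

\begin{proposition}\label{P}
The following designs are regular.
\begin{enumerate}
\item[(a)] The IMU model for $K\ge2$ in which the draw of an immigration ball adds $A(\hat p_k)$ balls of type $k$, where $A$ is positive and smooth on $[0,1]$. A drawn treatment ball is either returned after a success ($\delta=1$) or never returned ($\delta=0$). Here
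$$a=\sqrt{pq}\Big\{\frac{A'(p)}{A(p)}+\frac{\delta}{1-\delta p}\Big\},\qquad\sigma^2=pq\Big\{\frac{A'(p)}{A(p)}\Big\}^2 .$$
\item[(b)] The RPW rule started with one ball of each type, for $p<3/4$. Here $a=\sqrt{p/q}$ and $\sigma^2=1/\{q(4q-1)\}$.
\item[(c)] For $K=2$, the ERADE and the DBCD with tuning parameter $g\ge0$, when the target is $\rho_k\propto r(p_k)$. We take $r$ positive and smooth on $[0,1]$, with $r'\ne0$ almost everywhere on $J$. Here $a=\sqrt{pq}\,r'(p)/r(p)$. The excess variance is $0$ for the ERADE and $(1+a^2)/(1+2g)$ for the DBCD.
\end{enumerate}
\end{proposition}

Functions such as $\sqrt p$ are first modified outside a neighbourhood of $J$ to make them positive and smooth. For one-sided level $0.025$ and power $0.8$ we have $c=1.96$ and $h=2.80$, and (\ref{dreg}) becomes
$$d=\sigma^2+3.842\,a^2+1.065\,\gamma a .$$
The table evaluates this formula. MDL is the modified DL rule of Zhang et al.\ (2011), with $A(p)=p$ and $\delta=1$. RSIHR is the target $r=\sqrt p$ of Rosenberger et al.\ (2001).

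\begin{center}\small
\begin{tabular}{lccrrrr}\hline
Design&$a$&$\sigma^2$&$p=0.2$&$0.5$&$0.7$&$0.9$\\\hline
Complete randomization&$0$&$1$&1.0&1.0&1.0&1.0\\
DL&$\sqrt{p/q}$&$0$&1.8&3.8&7.5&26.1\\
RPW&$\sqrt{p/q}$&$1/\{q(4q-1)\}$&2.3&5.8&24.2&--\\
MDL&$1/\sqrt{pq}$&$q/p$&32.0&16.4&16.7&33.3\\
IMU, RSIHR&$\frac12\sqrt{q/p}$&$q/(4p)$&6.4&1.2&0.2&$-0.3$\\
ERADE, RSIHR&$\frac12\sqrt{q/p}$&$0$&5.4&1.0&0.1&$-0.4$\\
ERADE, Neyman&$\gamma/2$&$0$&3.4&0.0&1.1&10.6\\\hline
\end{tabular}
\end{center}

\noindent{\it Example 1: DL and RPW rules.} These rules have the same target. For $p<3/4$ the DL rule saves $1/\{q(4q-1)\}$ patients, whatever the level and the power. This confirms the advantage claimed for immigration and measures it. Formula (\ref{HR}), however, misjudges the DL rule itself. It predicts a loss of 142 patients at $p=0.9$ and a gain of 3.7 at $p=0.2$. The correct values are losses of 26.1 and 1.8.

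\medskip
\noindent{\it Example 2: Neyman allocation.} In any exponential family the target $r=\sqrt V$ has slope $\gamma/2$. A regular design with this slope loses
$$d=\sigma^2+\frac{\gamma^2}{12}(7c^2-2ch+2)$$
patients. For $c=1.96$ and $\gamma\neq0$ this is positive whenever $h<7.3$, which covers every power below $1-10^{-7}$. Thus the allocation intended to maximize power is less powerful than equal allocation, even when it is implemented efficiently and followed by the best test. At $h=2.80$ and $\sigma=0$ the loss is $1.49\gamma^2$, whereas (\ref{HR}) predicts a gain of $1.71\gamma^2$.

The apparent gain comes from the size. For binary responses $d\gamma/d\omega=-2-\gamma^2/2$, so the Wald test has
$$s=c\,\big(1+\tfrac34\gamma^2+\tfrac13\gamma^2c^2\big).$$
For $c=1.96$, $h=2.80$ and $\sigma=0$, its uncorrected power changes by $\varphi(c-h)(1.96+1.89\gamma^2)/n$, which is positive. Both signs agree with the computations of Baas et al.\ (2025). By (\ref{sreg}), reducing the excess variance does nothing to remove this inflation.

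\medskip
\noindent{\it Example 3: Variance does not rank targets.} For $p<1/2$ the DL rule has a smaller variance than complete randomization, since $p/q<1$. Yet it loses $1.07+2.78p/q$ patients against a loss of one. Conversely, the ERADE with the RSIHR target has $d=1.49q/p-0.53$, which is negative for $p>0.74$. It then favours the better treatment and is slightly more powerful than the balanced design, whose variance is zero.

\medskip
\noindent{\it Example 4: Several treatments.} The DL rule has $a=\sqrt{p/q}$ for every $K$. If one treatment is better than $K-1\ge2$ equal ones, then $\av(h^3)>0$. By (\ref{gain}) the rule gains order $\sqrt n$ patients over equal allocation. If one treatment is worse than the others, it loses the same order. A much more variable design with the same slope has the same leading gain or loss.

\section{Conclusions}

The variance criterion is correct for two-treatment designs with the same target: each unit of excess variance costs one patient. Different targets must be compared through (\ref{dreg}), and for more treatments through (\ref{gain}). These formulas need only the first-order joint limit law of the allocation and the estimates, which is already known for the standard designs.

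The results have definite limits. They are averaged over the critical value and the nuisance parameter, and we do not claim pointwise expansions. For $K\ge3$ we obtain the leading term only. Assumption \ref{A} excludes the RPW rule with $p\ge3/4$ and designs that starve a treatment with appreciable probability. Families with several parameters per treatment are not covered.

\section*{Appendix. Proofs}
\setcounter{equation}{0}
\renewcommand{\thesection}{A}

After a preliminary reduction we state three lemmas and derive the theorems from them. The proofs of the lemmas and of Proposition \ref{P} come last. Throughout, $h$ and $\pi$ are fixed, and $C$ and $c_0$ are positive constants that may change from line to line. In expressions involving the data we write $X,Z$ for $X_n,Z_n$ and evaluate $\gamma,\pi,\pi',\pi''$ at $\bo$.

Modify the design as follows. Follow it until it is about to raise some $N_k$ above $n/K+n^{7/8}$. From then on, always choose a treatment with the fewest patients. By Assumption \ref{A}(i), the modification occurs with $\pr_{\omega,0}$-probability $O(n^{-3/2})$. Each patient multiplies the fourth moment of $d\pr_{\omega,h}/d\pr_{\omega,0}$ by at most $1+C/n$. By H\"older's inequality the modification therefore has $\pr_{\omega,h}$-probability $O(n^{-9/8})$. It affects neither the assumption nor the conclusions. We may thus suppose that, surely and for large $n$,
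\begin{equation}\label{cap}
|X|\le Cn^{3/8},\qquad N_k\ge n/(2K).
\end{equation}

Choose a compact interval $J_1$ inside the interior of $J$ whose own interior contains the support of $\pi$. Fix a sufficiently small $\kappa>0$ and let
$$\mathcal E_n=\{\text{the estimates exist},\ \bo\in J_1,\ |Z|\le n^{2\kappa}\}.$$
Densities of the data are taken with respect to the product of the base measures and the assignment probabilities, which is free of the parameters. Let $\hat L$ be the maximized likelihood. Let $\Q_n$ be the measure on $\mathcal E_n$ with density $\hat Le^{-|Z|^2/2}/\{\varphi(0)\sqrt n\}$.

For complex $t\in\mathcal H+i\mathcal H$ with $|t|\le2n^\kappa$, define the complex measure $\bar\pr_t$ by substituting $\omega+t_k/\sqrt n$ in the likelihood and integrating against $\pi$. This is possible because $b$ and $\eta(\omega)$ are analytic. Extend $\langle\cdot,\cdot\rangle$ bilinearly and put
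$$\ell_t=\exp\{\langle t,Z\rangle-\langle t,t\rangle/2\}.$$
For $K=2$ let $e_n=n^{-1}$ and $r_n=(1+|X|^2)n^{-17/16}$. For $K\ge3$ let $e_n=n^{-1/2}$ and $r_n=(1+|X|^2)n^{-15/16}$.

\begin{lemma}\label{L1}
Uniformly on $\mathcal E_n$ and in $|t|\le2n^\kappa$,
$$\frac{d\bar\pr_t}{d\Q_n}=\ell_t\{\pi+e_nG(t-Z)+O(r_n)\},$$
where
$$G(w)=G^0(w)+\begin{cases}\pi\big(\frac12X^2w^2-\frac\gamma6Xw^3\big)-\pi'Xw,&K=2,\\[2pt]-\frac12\pi\av(Xw^2),&K\ge3.\end{cases}$$
Here $G^0$ is a polynomial in $w$ and $Z$ that does not involve $X$, $n$ or the design. Its coefficients are linear in $\pi,\pi',\pi''$ and smooth in $\bo$. The expansion holds for any smooth weight $\pi$ supported in the interior of $J$.
\end{lemma}

\begin{lemma}\label{L2}
(a) The measure $\bar\pr_t$ has total mass one. Its total variation on $\mathcal E_n^c$ is $O(n^{-2})$, uniformly in $|t|\le 2n^\kappa$.

(b) If $F$ is continuous and $|F(x,z,\omega)|\le C(1+|x|^2)e^{C|z|}$, then
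$$\int F(X_n,Z_n,\bo)\,d\Q_n\to\int_{J_1}\ep_\omega F(X,Z,\omega)\,d\omega .$$
\end{lemma}

Let $\nabla$ be the gradient on $\mathcal H$ and put $W=Z-h$. The operator $G(\nabla-W)$ is obtained by expanding $G(v-W)$ in powers of $v$ and replacing $v$ by $\nabla$, with the coefficients kept on the left.

\begin{lemma}\label{L3}
Let $\phi$ and all its derivatives be bounded on $\mathcal H$, and let $\mathcal N$ be standard normal on $\mathcal H$. Then
$$\bar\ep_h\phi(Z)=\ep\phi(h+\mathcal N)-e_n\int\ell_h\,\big[\{G(\nabla-W)-G(-W)\}\phi\big](Z)\,d\Q_n+o(e_n).$$
\end{lemma}

We shall also use the expansion underlying Lemma \ref{L1}. Let $D(\hat\omega,\omega)$ be the Kullback--Leibler divergence. Its derivative in $\omega$ is $\{\mu(\omega)-\mu(\hat\omega)\}/\sqrt{V(\mu(\omega))}$. Hence
$$D(\hat\omega,\hat\omega+y)=\tfrac12y^2-\tfrac1{12}\gamma(\hat\omega)y^3+O(y^4).$$
Write $w=t-Z$, $y_k=u+w_k$ and $\epsilon_n=(1+|X|)/\sqrt n$. By (\ref{cap}), $\epsilon_n\le Cn^{-1/8}$. Since $N_k=(n/K)(1+X_k/\sqrt n)$, Taylor's formula gives, on $\mathcal E_n$ and for $|u|\le n^{3\kappa}$,
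\begin{equation}\label{tay}
-\sum_kN_kD\Big(\hat\omega_k,\bo+\frac{u+t_k}{\sqrt n}\Big)=-\frac{u^2+\langle w,w\rangle}2+\frac{Q_1}{\sqrt n}+\frac{Q_2}n+O(\epsilon_n^3n^{C\kappa}),
\end{equation}
where $C$ does not depend on $\kappa$ and
$$Q_1=\av\Big(-\frac12Xy^2+\frac\gamma{12}y^3\Big),\qquad Q_2=\frac\gamma{12}\av(Xy^3)+\text{a polynomial free of }X .$$
For $K=2$ these read
\begin{equation}\label{Q12}
Q_1=-Xuw+\frac\gamma{12}(u^3+3uw^2),\qquad Q_2=\frac\gamma{12}X(3u^2w+w^3)+\text{terms free of }X.
\end{equation}

\medskip\noindent{\bf Proof of Theorem \ref{T1}.}
Put $x=X/\sqrt n$ and $z=Z/\sqrt n$. Each statistic is $Z$ times a smooth function of $(\bo,x,z)$. This function equals one at $x=z=0$, and it is invariant under the exchange of labels $(x,z)\mapsto(-x,-z)$. We compute its quadratic terms that contain $x$.

Because $dV/d\omega=\gamma V$, the Wald and score estimates of the variance of the difference of means are
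$$\frac{4V}n\,\frac{1-\gamma xz+O(z^2)}{1-x^2}\qquad\text{and}\qquad\frac{4V}n\,\frac{1+\gamma xz+O(z^2)}{1-x^2},$$
respectively. For the likelihood ratio statistic, $-T_n^2/2$ is the maximum of (\ref{tay}) over $u$ at $t=0$. By (\ref{Q12}), the terms of order $1/n$ in this maximum that contain $X$ are $\frac12X^2Z^2+\frac\gamma6XZ^3$. In all three cases we obtain, on $\mathcal E_n$,
\begin{equation}\label{stat}
T_n=Z+\frac\Gamma n+O(r_n),\qquad\Gamma=-\frac12X^2Z-\frac\tau2\gamma XZ^2+\Gamma^0(Z,\bo),
\end{equation}
where $\Gamma^0$ is a polynomial in $Z$ that is free of $X$.

Let $\phi(y)=\int_{-\infty}^yf(c)\,dc$, so that $\iint\beta_nf\pi\,dc\,d\omega=\bar\ep_h\phi(T_n)$. By (\ref{cap}), $(\Gamma/n)^2=O(r_n)$ on $\mathcal E_n$. Lemmas \ref{L1} and \ref{L2} therefore give
\begin{equation}\label{TZ}
\bar\ep_h\phi(T_n)=\bar\ep_h\phi(Z)+\frac1n\int\ell_h\,\pi\,\Gamma f(Z)\,d\Q_n+o(1/n).
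\end{equation}
Apply Lemma \ref{L3} to the first term and pass to the limit by Lemma \ref{L2}(b). The contributions of $G^0$ and $\Gamma^0$ are the same for the balanced design, whose limit has $X=0$. They cancel in the difference, and
$$n\iint(\beta_n-\beta_n^0)f\pi\,dc\,d\omega\to\int\ep_\omega\big[\ell_h\{\pi(\omega)\mathcal A+\pi'(\omega)Xf(Z)\}\big]\,d\omega,$$
where
$$\mathcal A=\Big(X^2W+\frac\gamma2XW^2-\frac12X^2Z-\frac\tau2\gamma XZ^2\Big)f(Z)-\frac12(X^2+\gamma XW)f'(Z)+\frac\gamma6Xf''(Z).$$

Now $\ep_\omega[\ell_hX^jF(Z)]=\int m_j(c,\omega)F(c)\varphi(c-h)\,dc$. Integrate by parts in $c$ and $\omega$, and write $y=c-h$. The limit becomes the integral of $f(c)\pi(\omega)\varphi(y)$ against
$$\frac{y-c}2m_2+\frac12\partial_cm_2+\frac\gamma6\big\{(y^2+2)m_1+y\,\partial_cm_1+\partial_c^2m_1\big\}-\frac\tau2\gamma c^2m_1-\partial_\omega m_1 .$$
Since $y^2=c^2-h(2c-h)$, this expression equals $s-hd/2$. $\Box$

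\medskip\noindent{\bf Proof of Theorem \ref{T2}.}
For a statistic $T$ put
$$U_n(T)=\int f(c)\{\bar\pr_h(T>c)-\Lambda_c\bar\pr_0(T>c)\}\,dc .$$
Apply Theorem \ref{T1} at $h$ with weight $f$, and at $0$ with weight $f(c)\Lambda_c$. Because $\Lambda_c\varphi(c)=\varphi(c-h)$, the terms containing $s$ cancel. So $n\{U_n(T_n)-U_n^0(T_n)\}$ has the asserted limit. The two corresponding terms from (\ref{TZ}) also cancel, since $\ell_h=\Lambda_Z$. Hence $U_n(T_n)=U_n(Z)+o(1/n)$. It remains to show, for either design, that $\int R_nf\,dc-U_n(Z)=o(1/n)$.

Let $p_t=d\bar\pr_t/d\Q_n$. By Lemma \ref{L1}, for $c$ in the support of $f$,
$$p_h-\Lambda_cp_0=\pi\,(\Lambda_Z-\Lambda_c)+\Delta,\qquad|\Delta|\le H_n/n,$$
where
$$H_n=C(1+X^2)e^{C|Z|}\big(\pi+|\pi'|+|\pi''|+n^{-1/16}\big).$$
The optimal test rejects when $p_h>\Lambda_cp_0$. Up to $O(n^{-2})$, the shortfall of $\{Z>c\}$ is the $\Q_n$-integral of $|p_h-\Lambda_cp_0|$ over the set where the two tests disagree. On that set both $|p_h-\Lambda_cp_0|$ and $\pi|\Lambda_Z-\Lambda_c|$ are at most $H_n/n$. For given data, the values of $c$ at which the tests disagree thus have measure at most $C\min\{1,H_n/(n\pi)\}$. Consequently $n$ times the integrated shortfall is at most
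$$C\int H_n\min\{1,H_n/(n\pi)\}\,d\Q_n+o(1).$$

Fix $\epsilon>0$. By (\ref{cap}), $H_n^2/n\le Cn^{-1/4}(1+X^2)e^{C|Z|}$, so the part where $\pi>\epsilon$ tends to zero. By Lemma \ref{L2}(b), the upper limit of the remaining part is at most
$$C\int_{\{\pi\le2\epsilon\}}(\pi+|\pi'|+|\pi''|)\,d\omega .$$
This tends to zero with $\epsilon$, because $\pi'=\pi''=0$ almost everywhere on $\{\pi=0\}$. $\Box$

\medskip\noindent{\bf Proof of Theorem \ref{T3}.}
Maximizing (\ref{tay}) over $u$ at $t=0$ gives, on $\mathcal E_n$,
$$T_n=|Z|^2+n^{-1/2}\av\Big(XZ^2+\frac\gamma6Z^3\Big)+O(r_n).$$
Let $\psi(y)=\int_{-\infty}^yf(c)\,dc$ and $\phi(z)=\psi(|z|^2)$. The coordinates of the gradient satisfy
$$\nabla_k\phi=2z_kf(|z|^2),\qquad\nabla_k^2\phi=4z_k^2f'(|z|^2)+2(K-1)f(|z|^2).$$
We argue as for Theorem \ref{T1}, using $\av(X)=0$. The limit of $\sqrt n\iint(\beta_n-\beta_n^0)f\pi\,dc\,d\omega$ is
$$\int\pi(\omega)\,\ep_\omega\Big[\ell_h\big\{(2f'-f)(|Z|^2)\av(XZ^2)+2f(|Z|^2)\av(hXZ)\big\}\Big]\,d\omega .$$
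We may replace $X$ by $a(\omega)Z$. The factor $\ell_h$ turns the law of $Z$ into that of $Y=h+\mathcal N$.

Let $P$ be a harmonic homogeneous polynomial of degree $j$ on $\mathcal H$, and write $\chi_m=\chi_m(\cdot\,;|h|^2)$. We use the classical identity
\begin{equation}\label{harm}
\ep[F(|Y|^2)P(Y)]=P(h)\int F\,\chi_{K-1+2j}\,dc .
\end{equation}
For $F(y)=e^{-\theta y}$ it follows by completing the square and using the mean value property. The general case follows from the uniqueness of Laplace transforms.

The polynomials $\av(z^3)$ and $\av(hz^2)$ are harmonic on $\mathcal H$, because their Laplacians are multiples of $\av(z)$ and $\av(h)$. Both equal $\av(h^3)$ at $z=h$. By (\ref{harm}) the expectation above is
$$a(\omega)\av(h^3)\Big\{\int(2f'-f)\chi_{K+5}\,dc+2\int f\chi_{K+3}\,dc\Big\}.$$
The recurrence $2\chi_{K+5}'=\chi_{K+3}-\chi_{K+5}$ shows that the first integral is $-\int f\chi_{K+3}\,dc$. The theorem follows. $\Box$

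\medskip\noindent{\bf Proof of Lemma \ref{L1}.}
Substitute $\omega=\bo+u/\sqrt n$. The density of $\bar\pr_t$ becomes
$$\frac{\hat L}{\sqrt n}\int\pi\Big(\bo+\frac u{\sqrt n}\Big)\exp\Big\{-\sum_kN_kD\Big(\hat\omega_k,\bo+\frac{u+t_k}{\sqrt n}\Big)\Big\}\,du .$$
On $J$ we have $D(\hat\omega,\omega)\ge c_0(\omega-\hat\omega)^2$. For complex $\omega$ near $J$ we have $|\partial_\omega D|\le C|\omega-\hat\omega|$. With (\ref{cap}), these bounds show that the real part of the sum is at least $c_0u^2-Cn^{4\kappa}$. The range $|u|>n^{3\kappa}$ therefore contributes $O(\exp\{-c_0n^{6\kappa}\})$ to the integral. This remains negligible after division by $|e^{-\langle w,w\rangle/2}|\ge\exp\{-Cn^{4\kappa}\}$.

On the remaining range insert (\ref{tay}), and expand the exponential and $\pi$. Note that $e^{-\langle w,w\rangle/2}=e^{-|Z|^2/2}\ell_t$. With $\ep$ denoting integration over a standard normal $u$, we find
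\begin{align*}
\ell_t^{-1}\frac{d\bar\pr_t}{d\Q_n}={}&\pi+\frac{\pi\,\ep Q_1}{\sqrt n}\\
&+\frac1n\Big\{\pi\,\ep\Big(Q_2+\frac{Q_1^2}2\Big)+\pi'\,\ep(uQ_1)+\frac{\pi''}2\Big\}+O(\epsilon_n^3n^{C\kappa}).
\end{align*}

For $K\ge3$, $\ep Q_1=-\frac12\av(Xw^2)+\frac\gamma{12}\av(w^3)$, because $\av(X)=\av(w)=0$. The later terms are $O(\epsilon_n^2n^{C\kappa})$, which is $O(r_n)$ for small $\kappa$.

For $K=2$, $Q_1$ is odd in $u$, so $\ep Q_1=0$. By (\ref{Q12}), the terms in braces that contain $X$ are
$$\pi\Big\{\frac\gamma{12}X(3w+w^3)+\frac12X^2w^2-\frac\gamma{12}Xw(3+3w^2)\Big\}-\pi'Xw .$$
This is the stated expression. Finally, $\epsilon_n^3n^{C\kappa}\le C(1+X^2)n^{-9/8+C\kappa}=O(r_n)$. $\Box$

\medskip\noindent{\bf Proof of Lemma \ref{L2}.}
Realize the responses on treatment $k$ as the successive terms of an i.i.d.\ sequence, with centred partial sums $S_k(j)$. Put $M_n=n^{-1/2}\max_k\max_{j\le n}|S_k(j)|$. Doob's inequality, applied to exponentials, gives the following uniformly on compact parameter sets:
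$$\pr(M_n>y)\le Ce^{-c_0y^2}\quad(y\le c_0\sqrt n),\qquad\limsup_n\ep e^{rM_n}<\infty\quad(r>0).$$
By (\ref{cap}), each sample mean is within $2KM_n/\sqrt n$ of its true value.

(a) The function $e^{\eta x-b(\eta)}$ integrates to one for complex $\eta$ near the real parameter interval. Integrating out the patients in reverse order shows that $\bar\pr_t$ has mass one.

Next, $b(\mathrm{Re}\,\eta)-\mathrm{Re}\,b(\eta)\le C(\mathrm{Im}\,\eta)^2$. The modulus of the complex likelihood is therefore at most $\exp\{Cn^{2\kappa}\}$ times a real likelihood whose parameters lie within $Cn^{\kappa-1/2}$ of $\omega$. For $\omega$ in the support of $\pi$, the event $\mathcal E_n^c$ then requires $M_n>c_0n^{2\kappa}$. This has probability at most $C\exp\{-c_0n^{4\kappa}\}$, which proves (a).

(b) Take a smooth weight $\pi^*\geq0$, supported in the interior of $J$ and equal to one near $J_1$. By Lemma \ref{L1} with $t=0$, the density of $\int\pr_{\omega,0}\pi^*(\omega)\,d\omega$ with respect to $\Q_n$ tends to one uniformly on $\mathcal E_n$.

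Under $\pr_{\omega,0}$ we have $\bo\to\omega$ and $I_{\mathcal E_n}\to I\{\omega\in J_1\}$ in probability, except when $\omega$ is an endpoint of $J_1$. On $\mathcal E_n$ we have $|Z|\le CM_n$. By Assumption \ref{A}(i) and H\"older's inequality, $F(X_n,Z_n,\bo)I_{\mathcal E_n}$ is then bounded in $L^{3/2}$, uniformly in $\omega\in J$. Assumption \ref{A}(ii) and dominated convergence give (b). $\Box$

\medskip\noindent{\bf Proof of Lemma \ref{L3}.}
Let $v\in\mathcal H$ with $|v|\le n^\kappa$, and take $t=h+iv$. Then
$$\ell_t=\ell_h\exp\{i\langle v,W\rangle+|v|^2/2\}.$$
Expand the identity ``total mass one'' by Lemmas \ref{L1} and \ref{L2}, and multiply it by $\exp\{i\langle v,h\rangle-|v|^2/2\}$. This gives
$$e^{i\langle v,h\rangle-|v|^2/2}=\int\ell_he^{i\langle v,Z\rangle}\{\pi+e_nG(iv-W)\}\,d\Q_n+O(\bar r_n),$$
where $\bar r_n=n^{-17/16}$ for $K=2$ and $\bar r_n=n^{-15/16}$ for $K\ge3$. The same lemmas with $t=h$ give
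$$\bar\ep_he^{i\langle v,Z\rangle}=\int\ell_he^{i\langle v,Z\rangle}\{\pi+e_nG(-W)\}\,d\Q_n+O(\bar r_n).$$
Subtraction proves the lemma for $\phi=e^{i\langle v,\cdot\rangle}$, with error $O(\bar r_n)$ uniformly in $|v|\le n^\kappa$.

For general $\phi$, put $\phi_n(z)=\phi(z)\zeta(z/n^{2\kappa})$, where $\zeta$ is smooth, compactly supported and equal to one on $\{|z|\le2\}$. Replacing $\phi$ by $\phi_n$ changes each term in the lemma by $O(n^{-2})$. For every $j$ the Fourier transform satisfies
$$|\hat\phi_n(v)|\le C_jn^{2\kappa(K-1)}(1+|v|)^{-j}.$$
Integrate the result for exponentials against $\hat\phi_n$. The range $|v|\le n^\kappa$ contributes an error $O(n^{2\kappa(K-1)}\bar r_n)$, which is $o(e_n)$ for small $\kappa$. For $|v|>n^\kappa$ every term is bounded by a fixed polynomial in $|v|$. Taking $j$ large makes the contribution of that range $O(n^{-2})$. $\Box$

\medskip\noindent{\bf Proof of Proposition \ref{P}.}
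All treatments have success probability $p$, and the constants are uniform on $J$. A subscript $m$ refers to the state after $m$ patients.

(a) Let $U_{m,k}$ be the number of balls of type $k$. A type is drawn only when its count is positive, so $U_{m,k}>-1$. Put $Y_m=\sum_k(U_{m,k}+1)$. Let $z_0>0$ be the number of immigration balls, and let $i_m$ be the number of immigration draws for patient $m$. Given the past,
$$\pr(i_m\ge l)\le\prod_{j=0}^{l-1}\frac{z_0}{z_0+(Y_{m-1}-K+jK\min A)^+}.$$
So the conditional mean of $e^{ri_m}$ is at most $1+C_r/(1+Y_{m-1})$ for every $r>0$. Each patient removes a ball with probability at least $q$. Hence the conditional mean of $e^{Y_m}$ is at most
$$e^{Y_{m-1}}(p+q/e)\{1+C/(1+Y_{m-1})\},$$
and $\sup_m\ep e^{Y_m}<\infty$.

We have $U_{m,k}=U_{0,k}+I_{m,k}-F_{m,k}$, where the numbers of balls added and removed are
$$I_{m,k}=\sum_{j\le m}i_jA(\hat p_{j-1,k}),\qquad F_{m,k}=(1-\delta p)N_{m,k}-\delta S_k(N_{m,k}).$$
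Since $I_{m,k}\ge c_0\sum_lI_{m,l}$, it follows that
$$N_{m,k}\ge F_{m,k}\ge c_0\sum_lF_{m,l}-Y_m-C .$$
The sum is at least the total number of failures, which is binomial. Therefore
\begin{equation}\label{lin}
\pr(N_{m,k}<c_0m)\le Ce^{-c_0m}.
\end{equation}
Doob's inequality now gives $\|\hat p_{m,k}-p\|_8\le C(m+1)^{-1/2}$. By Minkowski's inequality,
$$(1-\delta p)\|N_{n,k}-N_{n,l}\|_4\le C\sum_{m\le n}\|i_m\|_8\,\|\hat p_{m-1,k}-\hat p_{m-1,l}\|_8+C\sqrt n\le C\sqrt n .$$
This is Assumption \ref{A}(i).

Theorem 2.2 of Zhang et al.\ (2011) approximates the allocation by a functional of a Wiener process. Its proof approximates the estimates by the same process. In the present case these results give $Z=B(1)$ and
$$X=\sqrt{pq}\Big\{\frac\delta{1-\delta p}B(1)+\frac{A'(p)}{A(p)}\int_0^1\frac{B(x)}x\,dx\Big\},$$
where $B$ is a standard Brownian motion on $\mathcal H$. The integral has covariance operator twice the identity, and its covariance with $B(1)$ is the identity. It therefore equals $B(1)+\varepsilon$, which proves (a).

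(b) Let $\iota_m=\pm1$ be the assignment of patient $m$ and $\xi_m$ the response. Let $Y_m$ be the difference between the two ball counts, and put $\lambda=2p-1<1/2$. Define the bounded, conditionally uncorrelated martingale differences
$$\Delta_m'=\iota_m-Y_{m-1}/(m+1),\qquad\Delta_m''=\iota_m(\xi_m-p).$$
Then $Y_m=\{1+\lambda/(m+1)\}Y_{m-1}+\lambda\Delta_m'+2\Delta_m''$. Solving this recursion gives
$$N_1-N_2=\sum_{j\le n}\{(1+\lambda w_{n,j})\Delta_j'+2w_{n,j}\Delta_j''\},\qquad w_{n,j}=\sum_{m=j}^{n-1}\frac1{m+2}\prod_{i=j+1}^m\Big(1+\frac\lambda{i+1}\Big).$$
The step functions $w_{n,\lceil nx\rceil}$ are bounded in $L^2(0,1)$, uniformly on $J$. They converge in $L^2$ to $w(x)=(x^{-\lambda}-1)/\lambda$, read as $-\log x$ when $\lambda=0$. Burkholder's inequality gives Assumption \ref{A}(i).

Since $Y_m/m\to0$ in probability, the martingale central limit theorem gives $Z=B(1)$ and
$$X=\int_0^1(1+\lambda w)\,dB'+2\sqrt{pq}\int_0^1w\,dB,$$
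with independent standard Brownian motions $B$ and $B'$. The stated values follow from
$$\int w=\frac1{2q},\qquad\int(1+\lambda w)^2=\frac1{4q-1},\qquad\int w^2-\Big(\int w\Big)^2=\frac1{4q^2(4q-1)}.$$

(c) Let $\hat\rho_m$ be the estimated target for treatment 1. It stays in some interval $[\epsilon,1-\epsilon]$. Both designs choose treatment 1 with probability at most $\hat\rho_m$ when $N_{m,1}>m\hat\rho_m$, and at least $\hat\rho_m$ when $N_{m,1}<m\hat\rho_m$. Let $M_m$ be the sum of the centred assignment indicators.

Consider the last time $j\le m$ at which $N_{j,k}\ge\epsilon j$. This gives $N_{m,k}\ge\epsilon m-C-2\max_{j\le m}|M_j|$, so (\ref{lin}) holds by Azuma's inequality. Hence $\Theta=\sup_{m,k}m/(N_{m,k}+1)$ has bounded moments of every order. Moreover,
$$m|\hat\rho_m-\tfrac12|\le C\Theta\Big(1+\max_k\max_{j\le m}|S_k(j)|\Big).$$
Considering the last time at which $N_{m,1}\le m\hat\rho_m$, we obtain
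$$N_{n,1}-\frac n2\le C+\max_{m\le n}m|\hat\rho_m-\tfrac12|+\sum_{m<n}|\hat\rho_m-\tfrac12|+2\max_{m\le n}|M_m| .$$
The right side has $L^4$ norm $O(\sqrt n)$. By symmetry, Assumption \ref{A}(i) holds.

Finally, $2\sqrt n(\hat\rho_n-\frac12)=aZ_n+o_P(1)$. For the ERADE, Hu, Zhang and He (2009) prove that $N_{n,1}-n\hat\rho_n=o_P(\sqrt n)$, so $\sigma=0$. For the DBCD, Hu and Zhang (2004) prove that $X_n$ and $2\sqrt n(\hat\rho_n-\frac12)$ are jointly asymptotically normal. The variances are $\{1+2(1+g)a^2\}/(1+2g)$ and $a^2$, and the covariance is $a^2$. This gives (\ref{reg}) wherever $a\ne0$. $\Box$

\begin{center}REFERENCES\end{center}
{\footnotesize
\begin{enumerate}
\item[{[1]}] {\sc Azriel, D., Mandel, M.} and {\sc Rinott, Y.} (2012). Optimal allocation to maximize the power of two-sample tests for binary response. {\em Biometrika} {\bf 99} 101--113.
\item[{[2]}] {\sc Baas, S.} et al.\ (2025). A computational method for type I error rate control in power-maximizing response-adaptive randomization. arXiv:2509.12448.
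\item[{[3]}] {\sc Burman, C.-F.} (1996). {\em On Sequential Treatment Allocations in Clinical Trials}. Ph.D. thesis, G\"oteborg.
\item[{[4]}] {\sc Hodges, J. L.} and {\sc Lehmann, E. L.} (1970). Deficiency. {\em Ann. Math. Statist.} {\bf 41} 783--801.
\item[{[5]}] {\sc Hu, F.} and {\sc Rosenberger, W. F.} (2003). Optimality, variability, power: evaluating response-adaptive randomization procedures for treatment comparisons. {\em J. Amer. Statist. Assoc.} {\bf 98} 671--678.
\item[{[6]}] {\sc Hu, F., Rosenberger, W. F.} and {\sc Zhang, L.-X.} (2006). Asymptotically best response-adaptive randomization procedures. {\em J. Statist. Plann. Inf.} {\bf 136} 1911--1922.
\item[{[7]}] {\sc Hu, F.} and {\sc Zhang, L.-X.} (2004). Asymptotic properties of doubly adaptive biased coin designs for multitreatment clinical trials. {\em Ann. Statist.} {\bf 32} 268--301.
\item[{[8]}] {\sc Hu, F., Zhang, L.-X.} and {\sc He, X.} (2009). Efficient randomized-adaptive designs. {\em Ann. Statist.} {\bf 37} 2543--2560.
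\item[{[9]}] {\sc Ivanova, A.} (2003). A play-the-winner type urn model with reduced variability. {\em Metrika} {\bf 58} 1--13.
\item[{[10]}] {\sc Mykland, P. A.} (1993). Asymptotic expansions for martingales. {\em Ann. Probab.} {\bf 21} 800--818.
\item[{[11]}] {\sc Pin, L., Villar, S. S.} and {\sc Rosenberger, W. F.} (2025). Revisiting optimal allocations for binary responses: insights from considering type-I error rate control. arXiv:2502.06381.
\item[{[12]}] {\sc Rosenberger, W. F., Stallard, N., Ivanova, A., Harper, C. N.} and {\sc Ricks, M. L.} (2001). Optimal adaptive designs for binary response trials. {\em Biometrics} {\bf 57} 909--913.
\item[{[13]}] {\sc Wei, L. J.} and {\sc Durham, S.} (1978). The randomized play-the-winner rule in medical trials. {\em J. Amer. Statist. Assoc.} {\bf 73} 840--843.
\item[{[14]}] {\sc Woodroofe, M.} (1989). Very weak expansions for sequentially designed experiments: linear models. {\em Ann. Statist.} {\bf 17} 1087--1102.
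\item[{[15]}] {\sc Woodroofe, M.} and {\sc Coad, D. S.} (1997). Corrected confidence sets for sequentially designed experiments. {\em Statistica Sinica} {\bf 7} 53--74.
\item[{[16]}] {\sc Zhang, L.-X.} (2026). Efficient doubly adaptive biased coin designs for multiple treatments. arXiv:2607.17176.
\item[{[17]}] {\sc Zhang, L.-X., Hu, F., Cheung, S. H.} and {\sc Chan, W. S.} (2011). Immigrated urn models -- theoretical properties and applications. {\em Ann. Statist.} {\bf 39} 643--671.
\end{enumerate}}

\end{document}
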